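# Round-bounded verification on rings: full DataPDL and existential quantification over runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiswarya, Bollig and Gastin proved that round-bounded model checking of distributed algorithms on rings with ordered identifiers is PSPACE-complete for a fragment of their logic DataPDL. They left open the full logic, and properties of the form "on every ring, some run is correct". We settle both questions. Model checking is PSPACE-complete for full DataPDL, even after adding nested minima and maxima, loops, and jumps between equal identifiers. The existential problem is undecidable, already for one round, a fixed algorithm with three transitions, and specifications that do not mention identifiers. It becomes 2-EXPSPACE-complete when neither the algorithm nor the specification can compare the order of distant identifiers.

## 1. Known and new results

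We use the model of Aiswarya, Bollig and Gastin [1], recalled in Section 2. An instance consists of an algorithm $\mathcal D$, a formula $\varphi$, and a bound $b\ge1$, written in unary unless stated otherwise. We consider three questions, in which runs have at most $b$ rounds.

- **∀∀∀:** On every ring and in every run, does $\varphi$ hold for every marked process?
- **∀∃∀:** On every ring, is there a run in which $\varphi$ holds for every marked process?
- **∀∀∃:** On every ring and in every run, does $\varphi$ hold for some marked process?

**Previous results.** The main theorem of [1] is that ∀∀∀ is PSPACE-complete for the fragment $\mathrm{DataPDL}^{\ominus}$. In this fragment, an order comparison must use unambiguous paths. It may not occur under a negation, in the premise of an implication, or in a test. Without the round bound, the problem is undecidable [1].

The conclusion of [1] leaves open ∀∀∀ for full DataPDL, and ∀∃∀. To my knowledge, neither question has been answered since, and the theorem above is the best known for this model. Recent work on round-based algorithms, such as [2], concerns a different model based on broadcast and threshold guards.

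**New results.** The logic $\mathrm{DataPDL}^{+}$ extends full DataPDL by nested minima and maxima, loops and equality jumps.

**Theorem 1.** *The problem ∀∀∀ is PSPACE-complete for DataPDL and for $\mathrm{DataPDL}^{+}$. If the property fails, it fails on a ring of size at most $2^{\mathrm{poly}(|\mathcal D|,|\varphi|,b)}$. With $b$ in binary, the problem is EXPSPACE-complete.*

The next theorem shows that neither inner quantifier in Theorem 1 can be made existential.

**Theorem 2.** *The following problems are $\Pi^0_1$-complete, and hence undecidable, already for $b=1$:*

- *(a) ∀∃∀ for a fixed unidirectional algorithm with three transitions and data-free formulas;*
- *(b) ∀∃∀ for a fixed algorithm without communication and $\mathrm{DataPDL}^{\ominus}$ formulas;*
- *(c) ∀∀∃ for a fixed algorithm without communication and DataPDL formulas.*

In (a) the algorithm compares distant identifiers by forwarding messages. In (b) the formula compares them. Excluding both mechanisms restores decidability.

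**Theorem 3.** *For algorithms without forwarding and short-range DataPDL formulas, ∀∃∀ is 2-EXPSPACE-complete. Hardness holds for $b=1$, a fixed algorithm, and data-free formulas.*

**Method.** The proof in [1] discards the identifiers and asks which inequalities are forced by the guards of a run. This is why it restricts order comparisons. We instead evaluate the formula on the actual identifiers. An order comparison between two sets depends only on their extrema, and extrema of reachable sets can be computed in three sweeps over the ring. We discard the identifiers only after the whole evaluation has been expressed by sweeps.

Several ingredients are classical: crossing sequences and two-sided reachability summaries [3, 4], order types over a dense domain [5], computation on a write-once tape [6], and nested counters [7]. Register automata that track extrema were used for two-variable logic in [8]. The only hardness results we need are the standard ones for Turing machines, two-counter machines [9] and tilings [10].

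## 2. Definitions

### Algorithms

A *ring* is a sequence $(p_1,\dots,p_n)$, $n\ge1$, of distinct numbers, called *pids*. Process indices are taken modulo $n$. Only the relative order of pids matters, so we allow rational pids.

An *algorithm* has finitely many states, an initial state $s_0$, finitely many registers, and finitely many transitions
$$\langle s:\ \mathit{send};\ \mathit{receive};\ \mathit{guard};\ \mathit{update};\ \mathbf{goto}\ s'\rangle .$$
Each of the four middle parts may be empty.

- The send part is either $\mathbf{fwd}$, or at most one command $\mathbf{left}!r$ and at most one command $\mathbf{right}!r'$.
- The receive part has at most one command $\mathbf{left}?r$ and at most one command $\mathbf{right}?r'$, with $r\ne r'$.
- The guard is a conjunction of tests $r<r'$ and $r=r'$.
- The update consists of simultaneous assignments $r:=r'$ with distinct left sides.

Initially, process $i$ is in state $s_0$ and all its registers hold $p_i$. The register $\mathit{id}$ is never overwritten.

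In a *round*, each process takes a transition from its current state. Suppose process $i$ executes $\mathbf{left}?r'$. Consider the first process among $i-1,i-2,\dots,i-n$ that does not execute $\mathbf{fwd}$. If it exists and executes $\mathbf{right}!r$, then $i$ stores in $r'$ the value that the sender had in $r$ at the start of the round. Otherwise $r'$ is unchanged. The other direction is symmetric. All guards must hold after reception, and then the updates are performed.

A *run* consists of $k\ge1$ rounds. Its *table* lists the transition taken by each process in each round. Its *positions* are the pairs $(i,j)$ with $1\le i\le n$ and $0\le j\le k$. Position $(i,j)$ carries the state and registers of process $i$ after round $j$.

### Logic

DataPDL has the grammar
$$\varphi::=\mathsf m\mid s\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\Rightarrow\varphi\mid[\pi]\varphi\mid\langle\pi\rangle r\bowtie\langle\pi'\rangle r',$$
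$$\pi::=\{\varphi\}?\mid\epsilon\mid{\leftarrow}\mid{\rightarrow}\mid{\uparrow}\mid{\downarrow}\mid\pi+\pi\mid\pi\pi\mid\pi^*,$$
where ${\bowtie}\in\{=,\ne,<,\le\}$. Formulas are evaluated at positions of a run with a marked process $m$. The atom $\mathsf m$ holds at the positions of process $m$, and $s$ tests the state.

Paths denote binary relations on positions. The horizontal arrows move around the ring, $\downarrow$ increases $j$, and $\uparrow$ decreases it. The remaining path operators and $[\pi]$ are as usual in PDL, and $\langle\pi\rangle\varphi=\neg[\pi]\neg\varphi$. A comparison holds if some value of $r$ at a $\pi$-successor and some value of $r'$ at a $\pi'$-successor satisfy $\bowtie$. We say that $\varphi$ *holds for $m$* if it holds at $(m,0)$ when $m$ is marked.

We use three fragments.

- A formula is *data-free* if it has no comparisons.
- It is *short-range* if no path of a $<$- or $\le$-comparison has a horizontal arrow under a star. Here tests count as single letters, and comparisons inside tests must satisfy the same condition.
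- It is in $\mathrm{DataPDL}^{\ominus}$ if each $<$- or $\le$-comparison uses *unambiguous* paths, meaning paths with at most one successor at every position, and occurs outside all negations, premises and tests.

The logic $\mathrm{DataPDL}^{+}$ adds to DataPDL:

- terms $\tau::=r\mid\min\langle\pi\rangle\tau\mid\max\langle\pi\rangle\tau$, where the extrema range over all $\pi$-successors, $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$;
- formulas $\tau<\tau'$ and $\mathsf{loop}(\pi)$, the latter saying that the current position is its own $\pi$-successor;
- *jumps* $r\sim r'$, which are atomic paths relating $x$ to every $y$ such that $r$ at $x$ equals $r'$ at $y$.

**Remark.** Full DataPDL defines strictly more properties of runs than $\mathrm{DataPDL}^{\ominus}$. For a fixed table and marker, subformulas without order comparisons have fixed truth values. By induction, a $\mathrm{DataPDL}^{\ominus}$ formula is therefore either false or equivalent to a conjunction of inequalities $p_i<p_j$. The same holds after quantifying universally over $m$.

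Now take an algorithm without guards and the DataPDL property "every process is a local maximum or a local minimum". It holds on $(1,3,2,4)$ and on the order-reversed ring $(4,2,3,1)$, so an equivalent conjunction would be empty. But it fails on $(1,2,3,4)$.

## 3. Sweep programs

A *value* is an element of $\mathbb Q\cup\{\pm\infty\}$. A *record* is a tuple of fields, each holding a bit or a value. The *type* of one or several records consists of their bits, the relative order of all their values (including equalities), and which values are $+\infty$ or $-\infty$.

A *sweep program* works on a line of $n\geq 1$ cells, without wrap-around. Its input is $(a_1,p_1)\cdots(a_n,p_n)$, where the $a_i$ are bit strings of a fixed length and the $p_i$ are distinct rationals. Cell $i$ holds a record $X_i=(X_i^0,\dots,X_i^h)$, whose components we call *tracks*. Track 0 is
$$X_i^0=(a_i,\ p_i,\ [i=1],\ [i=n]).$$
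Each further track $t$ is computed by a forward or a backward sweep:
$$X_i^t=f_t(X_i^{<t},X_{i-1}^{\le t})\ \text{ for all } i,\qquad\text{or}\qquad X_i^t=f_t(X_i^{<t},X_{i+1}^{\le t})\ \text{ for all } i. \tag{1}$$
Here $X_0=X_{n+1}$ is a blank record, with all bits 0 and all values $+\infty$.

The function $f_t$ inspects only the joint type of its arguments. From that type it determines the output bits and, for each output value, an argument field to copy or a constant $\pm\infty$. Given track 0, the equations (1) have a unique solution.

The program *accepts* if a designated bit of $X_n$ is 1. Its *size* $K$ is the number of fields per cell. In all programs below, the action of $f_t$ on a type is computable in time polynomial in the instance size.

**Lemma 4 (eliminating pids).** *The words $a_1\cdots a_n$ that a sweep program accepts with some choice of distinct pids are recognized by a nondeterministic finite automaton (NFA) with $2^{O(K\log K)}$ states. Its transitions and final states can be tested in polynomial space.*

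*Proof.* Consider any sequence of records $X_1,\dots,X_n$, and write $p_i$ for the content of the pid field in $X_i^0$. Define sets of *flagged* values by
$$F_1=\{p_1\},\qquad F_{i+1}=\{v\in F_i: v\text{ occurs in }X_{i+1}\}\cup\{p_{i+1}\}.$$
Consider the following conditions.

1. Track 0 has the letters $a_i$, finite values $p_i$, and correct end bits.
2. The equations (1) hold, and the accepting bit of $X_n$ is 1.
3. $p_{i+1}\notin F_i$ for all $i<n$.

Each requirement concerns one record or two consecutive records, and depends only on their joint type and flags. After reading $a_i$, the NFA stores a type for $X_i$ and the set of fields holding flagged values. To move on, it guesses a joint type for $(X_i,X_{i+1})$ that extends the stored type, checks the requirements, and updates the flags. Requirements at the two ends are checked on the first transition and at acceptance. This gives the stated bounds.

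An accepting computation on distinct pids satisfies the conditions, because $F_i\subseteq\{p_1,\dots,p_i\}$. So the NFA accepts its word.

Conversely, take an accepting run of the NFA. Choose actual records realizing the guessed joint types, from left to right. Since $\mathbb Q$ is dense and has no endpoints, we can ensure that each finite value of $X_{i+1}$ that does not occur in $X_i$ occurs in none of $X_1,\dots,X_i$. Every finite value then occurs in an interval of cells.

Suppose $p_i=p_j$ with $i<j$. This value occurs in all of $X_i,\dots,X_j$, so it belongs to $F_i,\dots,F_{j-1}$. This contradicts condition 3. Hence the $p_i$ are distinct. By conditions 1 and 2, the chosen records form an accepting computation on this input. ∎

**Lemma 5 (equal pids are connected).** *Fix a computation and a number $t$. Join two fields of tracks $0,\dots,t$ if they hold the same pid and lie in the same or adjacent cells. Two fields holding pids are connected in this graph if and only if they hold the same pid.*

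*Proof.* Edges preserve the pid. Conversely, every field outside track 0 that holds $p_i$ was copied from an earlier computed field in the same or an adjacent cell. By induction on the order of computation, it is connected to a field of track 0 holding $p_i$. There is only one such field. ∎

**Lemma 6 (reachability and extrema).** *Suppose the existing tracks describe a directed graph $G$ on $V_1\cup\dots\cup V_n$, where $V_i=\{i\}\times\{1,\dots,w\}$, as follows.*

- *Edges within $V_i$ are computable from the type of cell $i$.*
- *Edges between $V_i$ and $V_{i+1}$, in either direction, are computable from the joint type of these two cells. There are no other edges.*
- *Each vertex of $V_i$ has a weight, which is a designated value field of cell $i$ or $\pm\infty$.*

*Then three further sweeps, with $O(w^2)$ fields, compute in each cell $i$ the reachability relation of $G$ restricted to $V_i$, and the least weight reachable from each vertex of $V_i$. The same holds for greatest weights.*

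*Proof.* Reachability includes the empty path. Let $G_{\le i}$ be the subgraph induced by $V_1\cup\dots\cup V_i$. Let $L_i$ be its reachability relation restricted to $V_i$. For $v\in V_i$, let $\lambda_i(v)$ be the least weight reachable from $v$ in $G_{\le i}$. The pair $(L_1,\lambda_1)$ is computed within cell 1.

For $i>1$, take the subgraph induced by $V_{i-1}\cup V_i$. Add the pairs in $L_{i-1}$ as edges, and replace the weights on $V_{i-1}$ by $\lambda_{i-1}$. A path in $G_{\le i}$ that starts in $V_i$ can enter and leave $G_{\le i-1}$ only through $V_{i-1}$. Its completed excursions into $G_{\le i-1}$ are described by $L_{i-1}$, and the best weight at the end of a final excursion is given by $\lambda_{i-1}$. Conversely, each added edge and weight is witnessed by a path in $G_{\le i-1}$.

Thus reachability and least reachable weights in this small graph give $(L_i,\lambda_i)$. Computing them needs only comparisons and copying, so one forward sweep suffices. A backward sweep computes the analogous pair $(R_i,\rho_i)$ for $G_{\ge i}$.

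Finally, cut a path of $G$ that starts in $V_i$ at all its visits to $V_i$. Each piece lies in $G_{\le i}$ or in $G_{\ge i}$. Hence reachability in $G$, restricted to $V_i$, is $Q_i=(L_i\cup R_i)^*$. The least weight reachable from $v$ is
$$\min_{u:\,(v,u)\in Q_i}\ \min\{\lambda_i(u),\rho_i(u)\}.$$
A third sweep computes both within each cell. Greatest weights are symmetric. ∎

## 4. Proof of Theorem 1

**Lemma 7 (evaluation).** *Given $\mathcal D$, $k\ge1$ and $\varphi\in\mathrm{DataPDL}^{+}$, one can construct a sweep program of size $\mathrm{poly}(|\mathcal D|,|\varphi|,k)$ with the following behaviour. Its input letter $a_i$ consists of $k$ transitions for process $i$ and a marker bit. It determines whether this table is a run on $(p_1,\dots,p_n)$, whether exactly one process $m$ is marked, and, if both are true, whether $\varphi$ holds for $m$.*

*Proof.* **Step 1: compute the registers.** Suppose the registers after round $j-1$ have been computed. Let $+\infty$ stand for "no message". According to the transition of process $i$ in round $j$, put
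$$\mathrm{out}_i(y)=\begin{cases}y&\text{if it contains }\mathbf{fwd},\\ \text{the value of }r\text{ at }(i,j-1)&\text{if it contains }\mathbf{right}!r,\\ +\infty&\text{otherwise.}\end{cases}$$

A forward sweep computes $u_i=\mathrm{out}_i(u_{i-1})$, starting from $u_0=+\infty$. Then $u_n$ is what the last non-forwarding process sends to the right, or $+\infty$ if there is no such process or message. This is the message arriving at process 1.

A backward sweep copies $u_n$ to all cells. Another forward sweep computes $y_1=u_n$ and $y_i=\mathrm{out}_{i-1}(y_{i-1})$. Now $y_i$ is the message arriving at process $i$ from the left. The other direction is symmetric. Reception, updates, and the checks of states and guards take place within a cell.

Repeat this for all $k$ rounds. Let $K_0$ be the number of fields used so far. It is polynomial in $|\mathcal D|$ and $k$.

**Step 2: simplify the formula.** The converse $\pi^{-1}$ of a path is obtained by reversing concatenations, arrows and jumps, leaving tests unchanged. Write
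$$a^-=\min\langle\pi\rangle r,\quad a^+=\max\langle\pi\rangle r,\quad c^-=\min\langle\pi'\rangle r',\quad c^+=\max\langle\pi'\rangle r'.$$
The following equivalences hold, including when a path has no successors:
$$\begin{aligned}
\langle\pi\rangle r<\langle\pi'\rangle r'&\ \equiv\ a^-<c^+,\\
\langle\pi\rangle r\le\langle\pi'\rangle r'&\ \equiv\ \neg(c^+<a^-),\\
\langle\pi\rangle r\ne\langle\pi'\rangle r'&\ \equiv\ (a^-<c^+)\vee(c^-<a^+),\\
\langle\pi\rangle r=\langle\pi'\rangle r'&\ \equiv\ \mathsf{loop}\big(\pi\,(r\sim r')\,\pi'^{-1}\big),\\
[\pi]\psi&\ \equiv\ \max\langle\pi\{\neg\psi\}?\rangle\mathit{id}<\min\langle\pi\{\neg\psi\}?\rangle\mathit{id}.
\end{aligned}$$

Apply them throughout $\varphi$, sharing repeated subformulas. Each rule makes a bounded number of copies of its path expressions, and the formulas inside their tests are shared. The result has $O(|\varphi|)$ distinct subformulas and terms. Their path expressions have total length $O(|\varphi|)$ when each test counts as one letter. Below, $|\pi|$ denotes this length.

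**Step 3: evaluate bottom-up.** For each subformula or term, we store in cell $i$ its values at $(i,0),\dots,(i,k)$. Registers, states, $\mathsf m$, Boolean operations and comparisons $\tau<\tau'$ are handled within a cell. It remains to treat $\min\langle\pi\rangle\tau$, $\max\langle\pi\rangle\tau$ and $\mathsf{loop}(\pi)$, assuming that $\tau$ and the tests in $\pi$ have been evaluated.

As in [1], replace the ring move $\rightarrow$ by
$$\mathsf{next}+\{i=n\}?\ \mathsf{prev}^*\,\{i=1\}?,$$
where $\mathsf{next}$ and $\mathsf{prev}$ are moves on the line. Treat $\leftarrow$ symmetrically. Convert the resulting expression into an NFA with $O(|\pi|)$ states and transitions, initial state $q_0$, and a single final state $q_f$. Its transitions are labelled by tests, moves, $\epsilon$ and jumps.

Define a graph with two kinds of vertices in cell $i$:

- $(i,j,q)$, for $0\le j\le k$ and each NFA state $q$;
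- $[i,e,f]$, for each jump transition $e$ and each value field $f$ among the $K_0$ fields of Step 1.

Transitions labelled by tests, moves or $\epsilon$ give the usual product edges between vertices of the first kind. A jump transition $e=(q,r\sim r',q')$ gives the following edges:

- from $(i,j,q)$ to $[i,e,f]$, where $f$ is the field for register $r$ after round $j$;
- from $[i,e,f]$ to $[i',e,f']$, if $|i-i'|\le1$ and the two fields hold the same pid;
- from $[i,e,f]$ to $(i,j,q')$, where $f$ is the field for register $r'$ after round $j$.

By Lemma 5, passing through the vertices belonging to $e$ implements exactly the relation $r\sim r'$. Therefore $(i',j')$ is a $\pi$-successor of $(i,j)$ if and only if $(i',j',q_f)$ is reachable from $(i,j,q_0)$.

For a minimum, give each vertex $(i,j,q_f)$ the value of $\tau$ at $(i,j)$ as its weight, and give all other vertices weight $+\infty$. For a maximum, use $-\infty$ instead. Lemma 6 computes the term. It also computes $\mathsf{loop}(\pi)$, because $(i,j,q_0)$ and $(i,j,q_f)$ lie in the same cell.

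The graph has $O(|\pi|(k+K_0))$ vertices per cell, regardless of how many fields were added for other subformulas. So Step 3 adds $O(|\varphi|^2(k+K_0)^2)$ fields in total.

A last forward sweep collects the checks of Step 1, checks that the marker is unique, and carries the truth value at $(m,0)$ to cell $n$. ∎

**Upper bounds.** For $k\le b$, let the program of Lemma 7 accept when the table is a run, the marker $m$ is unique, and $\varphi$ fails for $m$. The ∀∀∀ property fails if and only if, for some $k\le b$, the NFA given by Lemma 4 accepts a word.

States and letters of this NFA have polynomial length. We can therefore guess $k$ and an accepting run, one transition at a time, in polynomial space. Savitch's theorem gives membership in PSPACE. A shortest accepted word is no longer than the number of states, which bounds the ring size. If $b$ is in binary, converting it to unary gives membership in EXPSPACE.

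**Lower bounds.** PSPACE-hardness is already in [1]. The following standard reduction covers both encodings. Deciding whether a deterministic Turing machine $M$ accepts the empty input within space $b$ is PSPACE-complete for unary $b$ and EXPSPACE-complete for binary $b$.

Take an algorithm without communication in which a process may move, in every round, to any symbol of the configuration alphabet of $M$. In a run of $k$ rounds, each process spells an arbitrary word of length $k$. A data-free formula of size polynomial in $|M|$ states that:

- process $m$ spells the initial configuration;
- every other process spells the successor of its left neighbour's configuration, with the head staying within the $k$ cells;
- process $m-1$ spells an accepting configuration.

The second condition is checked on windows of constant size. The negation of this formula satisfies ∀∀∀ exactly when $M$ does not accept within space $b$. Both complexity classes are closed under complement, so Theorem 1 follows. ∎

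## 5. Proof of Theorem 2

The *view* of process $i$ in a ring is the word $w_i\in\{0,1\}^{n-1}$ whose $d$-th letter is 1 exactly when $p_{i+d}<p_i$.

**Lemma 8.** *Given a regular language $L\subseteq\{0,1\}^*$, it is $\Sigma^0_1$-hard to decide whether some ring has all its views in $L$.*

*Proof.* **Pids as writing times.** Start with a cyclic tape of $n$ zeros, and flip its cells to 1 in increasing order of pid. When cell $i$ is flipped, the rest of the tape, read from cell $i+1$, is exactly $w_i$. Every order of flipping arises from a ring.

Describe a flip by a word $u\star v$, where $\star$ marks the cell being flipped. For a regular set $P\subseteq\{0,1\}^*\star\{0,1\}^*$, let
$$L=\{vu:u\star v\in P\}.$$
This language is effectively regular. Indeed, take an NFA for $P$. Then $L$ is the union, over its transitions $q\xrightarrow{\star}q'$, of the binary words leading from $q'$ to acceptance, concatenated with the binary words leading from the initial state to $q$.

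Call a flip *permitted* if some rotation of its description lies in $P$. A ring with all views in $L$ exists if and only if some all-zero cyclic tape can be completely filled by permitted flips.

**Encoding a machine.** A two-counter machine has a finite set $I$ of instructions $(q,o,q')$, where
$$o\in O=\{\mathrm{inc}_c,\mathrm{dec}_c,\mathrm{zero}_c:c=1,2\}.$$
A decrement is enabled when its counter is positive, and a zero test when its counter is zero. Whether a state $q_f$ is reachable from $(q_0,0,0)$ is $\Sigma^0_1$-complete [9].

A binary word is *formatted* if it has the form
$$110\,B_1\cdots B_N\,0\qquad(N\ge1),$$
where each block $B_j$ consists of one pair $0x$, $x\in\{0,1\}$, for each element of $I\cup O$, in a fixed order. The $N$ bits $x$ belonging to $z\in I\cup O$ form *lane $z$*. Read cyclically, a formatted word contains $11$ exactly once. So it has only one formatted rotation, and it does not contain $111$.

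In a formatted word, the *last instruction* is the one whose lane contains the rightmost 1 among all instruction lanes. The *current state* is its target, or $q_0$ if there is no such 1. Counter $c$ *tests zero* if lanes $\mathrm{inc}_c$ and $\mathrm{dec}_c$ are equal. Since the lanes are interleaved, a finite automaton can compute all this information.

Let $P$ consist of the following words $u\star v$. In rules 3–5, the word $u0v$ must be formatted.

1. The words $\star0^{n-1}$, where $n$ is the length of some formatted word.
2. The words in $1\star0^*$.
3. *Record an instruction.* The number of 1s is even. The star is in the first block that has no 1 in an instruction lane. It lies in the lane of an instruction that starts in the current state and is enabled according to the zero tests.
4. *Execute it.* The number of 1s is odd. The star is at the first 0 of lane $o$, where $o$ is the operation of the last instruction.
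5. *Halt.* The number of 1s is even, the current state is $q_f$, and the star is the third letter.
6. *Fill the tape.* The word contains $111$.

The set $P$ is effectively regular.

**Correctness.** Let $e_1\cdots e_t$ be a computation of the machine from $(q_0,0,0)$, with $t\le N$. For $s\in\{t-1,t\}$ with $s\ge0$, define the formatted word $C(e_1\cdots e_t;s)$ as follows.

- Lane $e\in I$ has a 1 in block $j$ exactly when $j\le t$ and $e_j=e$.
- Lane $o\in O$ is $1^d0^{N-d}$, where $d$ counts the occurrences of operation $o$ in $e_1\cdots e_s$.

This word has $2+s+t$ ones, which is even exactly when $s=t$. In that case its current state and zero tests agree with the machine configuration after $e_1\cdots e_t$.

On an all-zero tape, only rule 1 can apply. After it, only rule 2 can apply, producing $C(\epsilon;0)$. From $C(e_1\cdots e_t;t)$ with $t<N$, rule 3 produces exactly the words $C(e_1\cdots e_te;t)$ for which $e$ is an enabled next instruction. From such a word only rule 4 applies, producing $C(e_1\cdots e_te;t+1)$. Rules 1, 2 and 6 never apply to a formatted tape.

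Thus the tape follows a machine computation until rule 5 is used. Rules 3 and 4 never flip the third cell. So the tape can be filled only if rule 5 is used, and hence only if $q_f$ is reachable.

Conversely, suppose a computation reaches $q_f$. Choose $N\ge1$ at least as large as its length, and simulate it. Rule 5 then creates $111$, and rule 6 permits all remaining flips. ∎

**Proof of Theorem 2.** Each ring has finitely many runs of at most $b$ rounds, and they can be checked effectively. So all three problems are in $\Pi^0_1$.

By Lemma 8, it suffices for hardness to express "every ring has a view outside $L$". Take a regular expression for $\{0,1\}^*\setminus L$. Obtain a path $\pi$ by replacing each letter $a$ by ${\rightarrow}\{a\}?$ and the empty language by $\{\mathit{false}\}?$. Here 0 and 1 will be names of states.

**(a)** Use the three transitions
$$\begin{aligned}
&\langle s_0:\ \mathbf{right}!\mathit{id};\ \mathbf{goto}\ \mathsf{piv}\rangle,\\
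&\langle s_0:\ \mathbf{fwd};\ \mathbf{left}?r;\ \mathit{id}<r;\ \mathbf{goto}\ 1\rangle,\\
&\langle s_0:\ \mathbf{fwd};\ \mathbf{left}?r;\ r<\mathit{id};\ \mathbf{goto}\ 0\rangle.
\end{aligned}$$
Call a process ending in $\mathsf{piv}$ a *pivot*. For each process $i$, exactly one run has $i$ as its only pivot. In that run, the final states of $i+1,\dots,i+n-1$ spell $w_i$. Let
$$\varphi_L=[{\downarrow}\{\mathsf{piv}\}?\,({\rightarrow}\{\neg\mathsf m\}?)^+]\neg\mathsf{piv}\ \wedge\ \langle{\downarrow}{\rightarrow}^*\{\mathsf{piv}\}?\ \pi\,{\rightarrow}\rangle\mathsf{piv},$$
where $\sigma^+$ abbreviates $\sigma\sigma^*$.

The first conjunct holds for all $m$ exactly when there is at most one pivot. Given this, the second says that a pivot exists and that the other processes spell a word outside $L$. Hence a ring has a run satisfying $\varphi_L$ for all $m$ exactly when it has a view outside $L$.

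**(b)** Use the transitions $\langle s_0:\mathbf{goto}\ s\rangle$ for $s\in\{\mathsf{piv},0,1\}$. The path $\gamma=(\{\neg\mathsf{piv}\}?{\rightarrow})^*\{\mathsf{piv}\}?$ is unambiguous. Therefore
$$\varphi_L\wedge[{\downarrow}{\rightarrow}^*]\Big(\big(1\Rightarrow\langle\epsilon\rangle\mathit{id}<\langle\gamma\rangle\mathit{id}\big)\wedge\big(0\Rightarrow\langle\gamma\rangle\mathit{id}<\langle\epsilon\rangle\mathit{id}\big)\Big)$$
is in $\mathrm{DataPDL}^{\ominus}$. The added conjunct says that the guessed states spell the pivot's view. The argument of (a) now applies.

**(c)** Use the single transition $\langle s_0:\mathbf{goto}\ s_0\rangle$. Let $\lambda$ be the formula $\langle\epsilon\rangle\mathit{id}<\langle{\rightarrow}^*\{\mathsf m\}?\rangle\mathit{id}$. Obtain $\pi'$ from $\pi$ by replacing the test 1 by $\neg\mathsf m\wedge\lambda$, and the test 0 by $\neg\mathsf m\wedge\neg\lambda$. Then $\langle\pi'{\rightarrow}\rangle\mathsf m$ holds for $m$ exactly when $w_m\notin L$. ∎

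## 6. Proof of Theorem 3

### 6.1 Upper bound

Put $d=b+|\varphi|$. The *profile* of a ring is the word $\theta_1\cdots\theta_n$, where $\theta_i$ is the type of $(p_{i-d},\dots,p_{i+d})$. Indices are modulo $n$, so entries may repeat.

**Claim.** *Suppose two rings have the same profile. A table with at most $b$ rounds is a run on one exactly when it is a run on the other. If it is a run, then $\varphi$ holds for the same marked processes in both.*

The table alone determines the *origin* of each register content, that is, the process whose pid it is. Without forwarding, origins are at distance at most $b$ from the process holding the register. So the table and $\theta_i$ determine the outcome of all guards of process $i$.

For $\varphi$, use simultaneous induction on formulas and paths. Only comparisons need attention, and by induction their paths have the same successors in both runs. Equality and inequality depend only on origins, because pids are distinct. The paths of a short-range order comparison at process $i$ end within distance $|\varphi|$ of $i$. The compared pids therefore originate within distance $d$ of $i$, and $\theta_i$ determines their order. This proves the claim.

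Two sweeps shift a track of values cyclically by one cell: the first transports the value that wraps around, and the second performs the shift. Hence a sweep program of polynomial size can check a claimed profile. Lemmas 4 and 7, followed by projecting away the marker bits, give NFAs of exponential size for:

- the language $H$ of profiles of rings;
- for each $k\le b$, the language $B_k$ of pairs $(\theta,U)$, read column by column, such that $U$ is a $k$-round table and, on some ring with profile $\theta$, either $U$ is not a run or $\varphi$ fails for some $m$.

By the claim, ∀∃∀ holds exactly when
$$H\subseteq\bigcup_{k=1}^{b}\{\theta:\ (\theta,U)\notin B_k\text{ for some }k\text{-round table }U\text{ with }|\theta|\text{ columns}\}.$$
Complementation and projection give an NFA of doubly exponential size for the right side. Inclusion of NFAs is decidable in space polynomial in their sizes. This proves membership in 2-EXPSPACE.

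### 6.2 Lower bound

The following problem is 2-EXPSPACE-complete [10]. The input is a set $T$ of Wang tiles, a seed tile, and $\ell\ge1$ in unary. The question is whether a rectangle of width $2^{2^\ell}$ and some positive height can be tiled with matching adjacent sides, a white outer border, and the seed in the top-left corner. We construct an instance of ∀∃∀ that holds exactly when no tiling exists. This suffices because 2-EXPSPACE is closed under complement.

**Rings as words, runs as colourings.** Use the nine transitions
$$\langle s_0:\ \mathbf{right}!\mathit{id};\ \mathbf{left}?r;\ g;\ \mathbf{goto}\ (\beta,c)\rangle,$$
where $c\in\{\mathsf{red},\mathsf{blue},\mathsf{plain}\}$ and $(g,\beta)$ is one of $(r<\mathit{id},1)$, $(\mathit{id}<r,0)$ and $(r=\mathit{id},0)$.

The ring determines the bits $\beta$, and a run is an arbitrary choice of colours. The cyclic bit word always contains a 0, at the least pid. Every cyclic word containing both bits arises from a ring, because the corresponding orientation of the cycle is acyclic.

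Let $\Gamma=\{\gamma_0,\dots,\gamma_{h-1}\}$ be an alphabet. Split the bit word into maximal blocks $01^s$. Read such a block as the letter $\gamma_{s\bmod h}$, located at its 0 and carrying the colour of that process. Every ring encodes a nonempty cyclic word over $\Gamma$. Every such word is encoded by a ring, by taking $1\le s\le h$.

Write 0, 1 and the colour names for the corresponding disjunctions of states. The moves to the next and previous letter, and the test for $\gamma_s$, are
$$\rhd=({\rightarrow}\{1\}?)^*{\rightarrow}\{0\}?,\qquad \lhd=({\leftarrow}\{1\}?)^*{\leftarrow}\{0\}?,$$
$$\gamma_s=\big\langle(({\rightarrow}\{1\}?)^h)^*({\rightarrow}\{1\}?)^s{\rightarrow}\big\rangle0 .$$
Our specification will be $\langle{\downarrow}\rangle(0\Rightarrow\psi)$, where $\psi$ uses these abbreviations. Call a colouring *successful* if $\psi$ holds at each letter when that letter is marked. Then ∀∃∀ says that every nonempty cyclic word over $\Gamma$ has a successful colouring.

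**Encoding tilings.** Let
$$A=\{a_0,a_1\},\qquad Z=A\cup\{c_0,c_1\},\qquad \Gamma=T\cup Z\cup\{\S,\#\}.$$
In formulas, a set of letters denotes their disjunction.

- A *digit* is a letter of $A$, its value, followed by $\ell$ letters from $\{c_0,c_1\}$, its index in binary.
- A *square* is a tile followed by one or more digits. Its *address* is the binary number given by the digit values, most significant first.
- A *row* is one or more squares followed by $\S$.
- A *segment* is one or more rows followed by $\#$.

A cyclic word is *valid* if it satisfies the following conditions.

- **V1.** It is a concatenation of segments.
- **V2.** In each square, the indices are $0,1,\dots,2^\ell-1$, in this order.
- **V3.** In each row, the first address is all zeros, and an address is all ones exactly when its square is last.
- **V4.** Consecutive tiles in a row match, and each segment satisfies the seed and border conditions.
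- **V5.** Consecutive squares in a row have consecutive addresses.
- **V6.** Tiles with equal addresses in consecutive rows of a segment match vertically.

A valid word exists exactly when a tiling exists. It remains to construct $\psi$ of polynomial size such that a word has a successful colouring exactly when it is invalid.

**Conditions V1–V4.** Condition V1 says that $\#$ occurs and that each tile, digit and separator is followed by an allowed item. Given V1, condition V2 says that the first index of a square is zero, that an index is all ones exactly when it is last, and that consecutive indices differ by an increment. Apart from the occurrence of $\#$, these are polynomial-size Boolean conditions on windows of $O(\ell)$ letters.

Put $\iota=(\rhd\{Z\}?)^*$. This path moves forward within a square. At a tile, $[\iota]\neg a_1$ and $[\iota]\neg a_0$ test for the all-zero and all-one addresses. The formula $\langle\lhd\rangle(\S\vee\#)$ tests for a first square, and $\langle\iota\rhd\rangle\S$ for a last square. The path $\iota\rhd\{T\}?$ leads to the next tile of the row. From a letter $\#$, the paths $(\rhd\{T\vee Z\}?)^*$ and $\lhd(\lhd\{T\vee Z\}?)^*$ scan the adjacent first and last rows.

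These tests express V3 and V4. Using $[\rhd^*]$, we obtain a polynomial-size formula $\alpha$, mentioning neither colours nor the marker, that holds at any letter exactly when the word satisfies V1–V4.

**Violations of V5.** Define
$$\sigma=\iota\rhd\{T\}?\,(\rhd\{Z\wedge\neg\mathsf{blue}\}?)^*\rhd\{A\wedge\mathsf{blue}\}?,\qquad \mathsf{carry}=[\rhd\{Z\}?\,\iota]\neg a_0 .$$
Assume V1–V4. From the value letter of a digit, $\sigma$ has at most one successor. This successor is the value letter of a digit in the next square of the row. Any such digit can be selected by colouring only its value letter blue. The formula $\mathsf{carry}$ says that all later digits of the current square have value 1. With $\oplus$ denoting exclusive or, let
$$E=\langle\rhd^*\rangle\Big(A\wedge\langle\sigma\rangle\mathit{true}\wedge\bigwedge_{s=1}^{\ell}\big(\langle\rhd^s\rangle c_1\Leftrightarrow\langle\sigma\rhd^s\rangle c_1\big)\wedge\neg\big(\langle\sigma\rangle a_1\Leftrightarrow(a_1\oplus\mathsf{carry})\big)\Big).$$
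This formula finds two digits with equal indices, in consecutive squares, that violate the rule for binary increment. Its truth is independent of the starting letter and the marker. Under V1–V4, some colouring satisfies $E$ exactly when V5 fails.

**Violations of V6.** Define
$$\eta=(\rhd\{Z\vee T\}?)^*\rhd\{\S\}?\,\big(\rhd\{Z\vee(T\wedge\neg\mathsf{blue})\}?\big)^*\rhd\{T\wedge\mathsf{blue}\}? .$$
Under V1, this path leads from any letter of a square to the first blue tile in the next row of the same segment, if there is one. Let $M\subseteq T\times T$ consist of the pairs $(t,t')$ for which $t'$ cannot be placed below $t$. Put
$$\begin{aligned}
\mathsf{same}&=\bigwedge_{s=0}^{\ell}\ \bigwedge_{z\in Z}\big(\langle\rhd^s\rangle z\Leftrightarrow\langle\rhd^*\{\mathsf m\}?\rhd^s\rangle z\big),\\
F_1&=\langle\rhd^*\rangle\Big(\mathsf{red}\wedge\bigvee_{(t,t')\in M}(t\wedge\langle\eta\rangle t')\Big),\\
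F_2&=\Big(A\wedge\langle(\{Z\}?\lhd)^*\rangle(T\wedge\mathsf{red})\Big)\Rightarrow\langle\eta\,\iota\rangle\mathsf{same}.
\end{aligned}$$
When the marker is on the value letter of a digit, $\mathsf{same}$ holds exactly at the value letters of digits with the same value and index. Finally, let
$$\psi=\neg\alpha\vee E\vee(F_1\wedge F_2).$$

**Correctness.** Suppose the word is invalid. If one of V1–V4 fails, then $\neg\alpha$ holds everywhere. Otherwise, if V5 fails, some colouring makes $E$ hold everywhere.

In the remaining case V6 fails. Colour the upper tile of an offending pair red, the lower tile blue, and everything else plain. Then $F_1$ holds. Since the two addresses agree, $F_2$ holds for every marker. So an invalid word always has a successful colouring.

Now suppose a valid word has a successful colouring. Both $\neg\alpha$ and $E$ are false everywhere, so $F_1\wedge F_2$ holds for every marker. By $F_1$, some red tile $x$ does not match its unique $\eta$-successor $y$ in the next row.

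Place the marker on each digit of the square of $x$ in turn. By $F_2$, the square of $y$ has a digit with the same index and value. By V2, the two squares have the same address. This contradicts V6.

Thus ∀∃∀ holds exactly when no valid word exists. The algorithm is fixed, $b=1$, and the formula is data-free and constructible in polynomial time. This proves Theorem 3. ∎
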